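# The zeros of the Miller basis: limit law and transcendence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the zeros of the modular forms $g_{k,m}=q^m+O(q^{\ell+1})$ for every limiting ratio $\delta=m/\ell$, in both positive and negative weight. The zeros accumulate on part of the unit arc and on a level curve of $|\Delta(z)q^{-\delta}|$ through a solution of $E_2(\tau)=\delta$. This gives the exact phase transitions, and it disproves and corrects conjectures of Chiriac–Jorza and of Zilka. We also prove that, for all $k$ and $m$, every zero in the fundamental domain outside an explicit set of thirteen CM points is transcendental. Only $O_\eta(X^\eta)$ of the forms with $|k|\le X$ have a non-elliptic algebraic zero.

## 1. Introduction

Write an even integer as $k=12\ell+k'$ with $\ell\in\mathbb Z$ and $k'\in\{0,4,6,8,10,14\}$, and put $q=e^{2\pi iz}$. For $m\le\ell$ there is a unique weakly holomorphic form of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$ of the shape
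$$g_{k,m}=q^m+O(q^{\ell+1})=\Delta^\ell E_{k'}\,P(j).$$
Here $E_0=1$, and the Faber polynomial $P=P_{k,m}\in\mathbb Z[x]$ is monic of degree $D=\ell-m$. The forms with $0\le m\le\ell$ are the Miller basis of $M_k$.

Let $\mathcal F$ be the closed standard fundamental domain with its usual boundary identifications, so that $j:\mathcal F\to\mathbb C$ is a homeomorphism. Let $\rho=e^{2\pi i/3}$ and $\mathcal A=\{e^{i\theta}:\pi/2\le\theta\le2\pi/3\}$. We assume $D\ge1$. The *zeros* of $g_{k,m}$ will mean the $D$ points of $\mathcal F$, with multiplicity, at which $P(j)$ vanishes. This omits only the forced zeros at $i$ and $\rho$.

### Previous results

Duke and Jenkins [DJ], building on Rankin and Swinnerton-Dyer [RS], proved that all zeros lie on $\mathcal A$ if $D\ge|\ell|$. Raveh [Ra] extended this to cusp forms with $m/\ell$ below about $2/9$. Rudnick [Ru] treated fixed $D$, where the zeros escape to the cusp.

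Zilka [Z] found the limiting density under the assumption that all zeros lie on $\mathcal A$. Conjecture 1 of [Z] predicts that for $k=12\ell$ zeros first leave $\mathcal A$ at $m=5\ell/8+O(1)$. Conjecture 2 of [Z] says that the Faber polynomials of the Miller basis have no root in $[1728,\infty)$.

The strongest results so far are those of Chiriac and Jorza [CJ]. For large $|k|$ they showed that all zeros lie on $\mathcal A$ if $m/\ell<0.6194$ or $m/\ell>1.1598$, and that some do if $m/\ell<0.9546$ or $m/\ell>1.1026$. Let
$$\mathcal S=\{u:|ue^{1-u}|=1,\ |u|\le1\},\qquad \mathcal S_\delta=\{z:24q/(1-\delta)\in\mathcal S\}$$
be the Szegő curve and its logarithmic version. They proved that the zeros approach $\mathcal S_{m/\ell}$ when $D\to\infty$ with $D<\alpha\log|k|/\log\log|k|$ and $\alpha<1$. They conjectured that for every limiting ratio $\delta>0$ the zeros approach the upper hull of $\mathcal A\cup\mathcal S_\delta$. The zeros off the arc had not been located for any limiting ratio $\delta\ne1$.

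On the arithmetic side, Kohnen's method [K] shows that the non-elliptic zeros are transcendental whenever all zeros lie on $\mathcal A$; see [GS, JS]. For the Miller basis, [CJ] found all algebraic zeros with $D\le25$ by computer. For $25<D\le100$ they excluded non-elliptic ones outside $O(\sqrt X)$ weights $k\le X$.

### The limit law

Let $0<|1-\delta|\le\frac12$. There is a unique point $\tau_\delta$ with
$$E_2(\tau_\delta)=\delta,\qquad |e^{2\pi i\tau_\delta}|\le\tfrac1{40},\qquad \operatorname{Re}\tau_\delta=\begin{cases}0&\delta<1,\\-\frac12&\delta>1.\end{cases}$$
Define
$$\Gamma_\delta=\Big\{z:\ \operatorname{Im}z\ge\operatorname{Im}\tau_\delta,\quad |\Delta(z)|e^{2\pi\delta\operatorname{Im}z}=|\Delta(\tau_\delta)|e^{2\pi\delta\operatorname{Im}\tau_\delta}\Big\}.$$
We will see that $\Gamma_\delta$ is the graph of a continuous periodic function of $\operatorname{Re}z$. The curves $\Gamma_{1/2}$ and $\Gamma_{3/2}$ lie below $\mathcal F$. For $|1-\delta|>\frac12$ we use the $\tau_\delta$ and $\Gamma_\delta$ of the nearer of these two values. "Above" and "below" are always meant strictly.

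Let $\mathcal A_\delta$ be the part of $\mathcal A$ above $\Gamma_\delta$, and put $\mathcal C_\delta=\mathcal A_\delta\cup(\Gamma_\delta\cap\mathcal F)$.

**Theorem A.** *Let $|k|\to\infty$ and $m/\ell\to\delta\in\mathbb R\setminus\{1\}$. The normalized counting measure of the zeros converges weakly to the probability measure*
$$d\mu_\delta=\frac{6/\pi-2\delta\sin\theta}{1-\delta}\,d\theta\ \text{ on }\mathcal A_\delta,\qquad d\mu_\delta=\left|\frac{E_2(z)-\delta}{1-\delta}\right||dz|\ \text{ on }\Gamma_\delta\cap\mathcal F.$$
*The proportion of zeros lying exactly on $\mathcal A$ tends to $\mu_\delta(\mathcal A)$. Every neighbourhood of $\mathcal C_\delta$ eventually contains all the zeros, except that one zero may lie outside it when $\delta\in\{3/\pi,\,2\sqrt3/\pi\}$.*

Put
$$\delta_+=\max_{0.6\le y<\sqrt3/2}\frac{\log|\Delta(iy)/\Delta(\rho)|}{2\pi(\sqrt3/2-y)}\approx0.62026,\qquad \delta_-=\min_{0.6\le y<1}\frac{\log|\Delta(\frac12+iy)/\Delta(i)|}{2\pi(1-y)}\approx1.15978.$$

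**Theorem B.** *The limiting proportion of zeros on the arc is given by the following table. In the second and fourth rows, $e^{i\theta_\delta}$ is the unique point of $\Gamma_\delta\cap\mathcal A$, and the proportion lies strictly between $0$ and $1$.*

| range of $\delta$ | $\mu_\delta(\mathcal A)$ |
|---|---|
| $\delta\le\delta_+$ | $1$ |
| $\delta_+<\delta<3/\pi$ | $(6\theta_\delta/\pi+2\delta\cos\theta_\delta-3)/(1-\delta)$ |
| $3/\pi\le\delta\le2\sqrt3/\pi$, $\delta\neq1$ | $0$ |
| $2\sqrt3/\pi<\delta<\delta_-$ | $(6\theta_\delta/\pi+2\delta\cos\theta_\delta+\delta-4)/(\delta-1)$ |
| $\delta\ge\delta_-$ | $1$ |

*Moreover, let $\eta>0$ and $|k|\ge k_0(\eta)$. If $m/\ell\notin[\delta_+-\eta,\delta_-+\eta]$, all zeros lie on $\mathcal A$. If $m/\ell\in[3/\pi+\eta,\,2\sqrt3/\pi-\eta]$, none does.*

The Szegő curve governs the whole remaining regime $\delta=1$, $D\to\infty$.

**Theorem C.** *Let $D\to\infty$ with $D=o(|k|)$. The set of values of $u=24\ell q/D$ at the zeros converges to $\mathcal S$ in the Hausdorff metric, with limiting distribution $\frac1{2\pi}|1-1/u|\,|du|$.*

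**Corollary.** *The Chiriac–Jorza conjecture is false for every $\delta\in(\delta_+,\delta_-)\setminus\{1\}$. Conjecture 1 of [Z] is false.*

### Results in every weight

**Theorem D.** *The following hold for all even $k$ and all $m<\ell$.*

(a) *Every zero satisfies $e^{2\pi\operatorname{Im}z}<\max(4000,\ 87|\ell|/D)$.*

(b) *If $|\ell|\ge500D$, every zero satisfies $|j(z)|>4|\ell|/D$.*

(c) *If $\ell>0$, then $P(x)>0$ for $x\ge1728$. Thus Conjecture 2 of [Z] is true.*

(d) *If $\ell<0$, there is no zero with $\operatorname{Re}z=-\frac12$ and $e^{2\pi\operatorname{Im}z}\ge4000$.*

Since $\mathcal S$ contains the point $-0.2784\ldots$, Theorem C shows that $87$ cannot be replaced by $86$.

**Theorem E.** (i) *Let $k$ and $m$ be arbitrary, and let $z\in\mathcal F\setminus\{i,\rho\}$ be an algebraic zero of $g_{k,m}$. Then one of the following holds:*

- *$\ell>0$ and $z=\frac{-1+\sqrt{-d}}2$ with $d\in\{7,11,19,27,43,67,163\}$;*
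- *$\ell<0$ and $z=\frac{\sqrt{-d}}2$ with $d\in\{8,12,16,28\}$.*

(ii) *For every $\eta>0$, only $O_\eta(X^\eta)$ pairs $(k,m)$ with $|k|\le X$ have such a zero.*

For $k'=0$ and $D=1$ we have $P=x+24\ell-744$. Hence $d=12,16,19,27,43,67,163$ all occur; the last five were found in [CJ]. We do not decide whether the other four values occur, or whether the number of exceptional pairs is finite.

The proofs start from the Duke–Jenkins contour integral. Chiriac and Jorza optimized the height of the contour numerically to bound this integral. We pass the contour through a saddle point and evaluate the integral, in the spirit of Szegő [Sz]. The numerical inequalities below can be checked by hand from the first few terms of the $q$-expansions.

## 2. The integral formula

Let $\varepsilon=1$ if $\ell\ge0$ and $\varepsilon=-1$ otherwise, and let $n=|\ell|$. We regard periodic functions as functions of $w=\varepsilon q$, and write $w_z=\varepsilon e^{2\pi iz}$. With $\sigma$ the sum-of-divisors function, set
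$$F(w)=\varepsilon\log\frac q\Delta=24\sum_{h\ge1}\varepsilon^{h-1}\frac{\sigma(h)}hw^h,\qquad H(w)=wF'(w)=\varepsilon(1-E_2).$$
We have
$$\sum_{h\ge2}h^2\sigma(h)s^{h-1}<\tfrac13\qquad(0\le s\le\tfrac1{40}).\tag{1}$$
So on this interval $H$ is strictly increasing and $22s\le H(s)\le26s$. Also $|F(w)|\le25|w|$ for $|w|\le\frac1{40}$. For $0<\lambda\le\frac12$, let $r(\lambda)\in(0,\frac1{40})$ be the solution of $H(r)=\lambda$. For $\lambda>\frac12$, put $r(\lambda)=r(\frac12)$. If $\delta=1-\varepsilon\lambda$, then $w_{\tau_\delta}=r(\lambda)$.

Since $P(j)=q^m/(\Delta^\ell E_{k'})+O(q)$, the value $P(x)$ is the Cauchy integral of $q^m/(\Delta^\ell E_{k'})$ over a large circle in the $j$-plane. Substituting $dj=-(E_{14}/\Delta)\,dq/q$ gives the formula of [DJ]:
$$\varepsilon^DP(x)=[w^D]\big(e^{nF}K_x\big),\qquad K_x=\frac{E_{14-k'}}{\Delta\cdot(j-x)}=\frac{E_{14-k'}}{E_4^3-x\Delta}.\tag{2}$$
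Put
$$I_s(x)=\frac1{2\pi i}\oint_{|w|=s}w^{-D}e^{nF(w)}K_x(w)\frac{dw}w.$$
If $K_{j(z)}$ has no pole on $|w|=s$, the residue theorem gives
$$q^{-m}g_{k,m}(z)=\sum_{|w_{\gamma z}|<s}T_\gamma(z)+\varepsilon^Dq^{-m}\Delta(z)^\ell E_{k'}(z)\,I_s(j(z)),\tag{3}$$
where
$$T_\gamma(z)=(cz+d)^{-k}e^{2\pi im(\gamma z-z)}.$$
Here $\gamma$ has bottom row $(c,d)$ and runs over $\mathrm{SL}_2(\mathbb Z)$ modulo the stabilizer of $\infty$ on the left. For non-elliptic $z$ the poles are simple, and (3) extends to elliptic $z$ by continuity.

## 3. Proofs of Theorems D and E(i)

Write $j=q^{-1}+744+J(q)$. For $|q|\le10^{-3}$ the $q$-expansions give
$$|E_{14-k'}-1|\le550|q|,\qquad|F(w)-24w|\le0.04|w|,\qquad|J'(q)|\le250000.\tag{4}$$

**Lemma 1.** *Let $d\ge1$ be an integer with $d=nH(s)$, where $0<s\le10^{-3}$. If $L$ is holomorphic and $|L-1|\le\frac12$ on $|w|\le s$, then $\operatorname{Re}\,[w^d](e^{nF}L)>0$.*

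*Proof.* Let $u=e^{it}$ and $A=d(1-\cos t)$. Then $n(F(su)-F(s))=d(u-1)+\mathcal E$, where
$$\mathcal E=24n\sum_{h\ge2}\varepsilon^{h-1}\frac{\sigma(h)}hs^h\big(u^h-1-h(u-1)\big).$$
Since $|u^h-1-h(u-1)|\le h(h-1)(1-\cos t)$ and $d\ge22ns$, we have $|\mathcal E|\le0.004A$. Using $3y-2\le y^3$ for $y\geq1$, we get
$$|e^{\mathcal E}L-1|\le\tfrac32e^{0.004A}-1\le\tfrac12e^{0.012A}.$$
Also $|e^{d(u-1)}|=e^{-A}$, and $A\ge2dt^2/\pi^2$ for $|t|\le\pi$. Cauchy's formula therefore gives
$$\left|s^de^{-nF(s)}[w^d](e^{nF}L)-\frac{d^de^{-d}}{d!}\right|\le\frac1{4\pi}\int_{-\pi}^\pi e^{-0.988A}\,dt<\frac{0.32}{\sqrt d}.$$
Finally, $d^de^{-d}/d!\ge1/(e\sqrt d)>0.36/\sqrt d$. ∎

**Proof of Theorem D.** (a) Let $z$ be a zero with $|w_z|\le1/4000$, and put $q_z=e^{2\pi iz}$. Then
$$K_{j(z)}(w)=\frac{L(w)}{1-w/w_z},\qquad L=E_{14-k'}\,\frac q\Delta\left(1-qq_z\frac{J(q)-J(q_z)}{q-q_z}\right)^{-1}.$$
By (4), $L$ is holomorphic on $|w|\le10^{-3}$, and there
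$$|L-1|\le\frac{(1+550|w|)e^{24.04|w|}}{1-62.5|w|}-1\le700|w|.$$
Take $s=4|w_z|$. The residue theorem gives
$$0=\varepsilon^DP(j(z))=w_z^{-D}e^{nF(w_z)}L(w_z)+I_s(j(z)).$$
Here $|L(w_z)|>0.8$, while $|I_s|\le\frac{1.7}3s^{-D}e^{24.04ns}$. Hence
$$D\log4<n\big(96.16|w_z|-\operatorname{Re}F(w_z)\big).\tag{5}$$
The right side is at most $120.2\,n|w_z|$, so $D<87n|w_z|$.

(b) Here $r=r(D/n)\le D/(22n)<10^{-4}$. For $|x|\le4n/D$ and $|w|\le r$ we have
$$|E_{14-k'}-1|\le0.055,\qquad|E_4^3-1|\le0.075,\qquad|x\Delta|\le0.19.$$
So $|K_x-1|<\frac12$, and $P(x)\ne0$ by (2) and Lemma 1.

(c) By (2), $P_{k,m}=\sum_{d=0}^Da_{D-d}P_{k',-d}$, where $\sum a_hq^h=\prod(1-q^h)^{-24\ell}$. Every $a_h$ is positive. By the Duke–Jenkins theorem for $\ell=0$, the monic polynomials $P_{k',-d}$ have all their roots in $[0,1728]$. They are therefore nonnegative on $[1728,\infty)$, and $P_{k',0}=1$.

(d) Such a zero would have $0<w_z\le1/4000$. Then (5) gives $D<53nw_z$, so $r(D/n)\le53/88000$. Thus $|L-1|<\frac12$ on $|w|\le r(D/n)$. Now
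$$\varepsilon^DP(j(z))=\sum_{d=0}^Dw_z^{d-D}\,[w^d](e^{nF}L).$$
The term $d=0$ is positive. The others have positive real part, by Lemma 1 with $s=r(d/n)$. This is a contradiction. ∎

**Proof of Theorem E(i).** Both $z$ and $j(z)$ are algebraic, so $z$ is imaginary quadratic by Schneider's theorem [Sc]. Let $-d$ be its discriminant; then $d\ge7$. The conjugates of $j(z)$ are the numbers $j\big(\frac{-b+\sqrt{-d}}{2a}\big)$, where $(a,b,c)$ runs over the reduced primitive forms of discriminant $-d$ [C]. All of them are roots of $P$. Exactly one of these forms has $a=1$.

Suppose the class number exceeds one. Then $d\ge15$, so $T=e^{\pi\sqrt d/2}>438$. Theorem D(a), applied to the form with $a=1$, gives $n/D>T^2/87>500$. By D(b), every root of $P$ then has modulus greater than $4T^2/87>20T$.

On the other hand, $|j(\tau)|\le e^{2\pi\operatorname{Im}\tau}+2079$ on $\mathcal F$ [BMZ, Lemma 1]. So a form with $a\ge2$ gives a root of modulus at most $T+2079<6T$, a contradiction.

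Hence the class number is one. By the Heegner–Baker–Stark theorem [C, Theorem 7.30], $d$ is one of the eleven listed values. Since $e^{\pi\sqrt7}>4000$, part (a) excludes $\ell=0$. Part (c) excludes even $d$ when $\ell>0$, and part (d) excludes odd $d$ when $\ell<0$. ∎

## 4. The geometry of the phase

Fix $\varepsilon=\pm1$ and $\lambda>0$, and put $\delta=1-\varepsilon\lambda$ and $r=r(\lambda)$. Define
$$V=V_\lambda=\operatorname{Re}F(w)-\lambda\log|w|=-\varepsilon\big(\log|\Delta(z)|+2\pi\delta\operatorname{Im}z\big).$$
We view $V$ as a function of either $w$ or $z$, and let $V^*=V_\lambda^*$ be its value at $w=r$. When $\lambda=D/n$ we have $e^{nV}=|q^m\Delta^{-\ell}|$.

By (1) and the inequality $|\sin ht|\le h\sin t$, both $\operatorname{Re}F(se^{it})$ and $\operatorname{Re}H(se^{it})$ are strictly decreasing in $t\in[0,\pi]$ when $0<s\le\frac1{40}$. This has two consequences.

**(G1)** On each circle $|w|=s\le\frac1{40}$, the function $V$ strictly decreases as $|\arg w|$ increases.

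**(G2)** On each ray, $V$ strictly decreases from $+\infty$ as $|w|$ increases from $0$ to $r$. Indeed, $\partial V/\partial\log|w|=\operatorname{Re}H(w)-\lambda\le H(|w|)-\lambda<0$ for $|w|<r$.

Let $\lambda\le\frac12$. Then each ray contains exactly one point with $|w|\le r$ and $V=V^*$. So $\Gamma_\delta$ is a continuous graph, analytic away from $\tau_\delta+\mathbb Z$, and
$$z\text{ is above }\Gamma_\delta\iff|w_z|<r\ \text{ and }\ V(z)>V^*.\tag{6}$$
For $\lambda>\frac12$ the implication $\Rightarrow$ still holds, because
$$V_\lambda=V_{1/2}+2\pi(\lambda-\tfrac12)\operatorname{Im}z.\tag{7}$$

The next lemma shows that the other residues in (3) never overtake the first.

**Lemma 2.** *If $z\in\mathcal F$, $\gamma\in\mathrm{SL}_2(\mathbb Z)$ and $\operatorname{Im}\tau_\delta\le\operatorname{Im}\gamma z<\operatorname{Im}z$, then $V(\gamma z)<V(z)$.*

*Proof.* By (7) we may assume $\lambda\le\frac12$. Call the three heights $y_*\le y'<y$. Since $(\operatorname{Im}z)^6|\Delta(z)|$ is invariant,
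$$V(z)-V(\gamma z)=2\pi\varepsilon\log\frac y{y'}\cdot\Big(\frac3\pi-\delta\mathcal L\Big),\qquad\mathcal L=\frac{y-y'}{\log(y/y')}.$$
The logarithmic mean satisfies $\sqrt{yy'}<\mathcal L<\frac12(y+y')$.

Let $\varepsilon=1$. Since $yy'\le1$, we have $y_*\le y'<1$ and $\mathcal L<\frac12(y_*+1/y_*)$. The transformation law of $E_2$ and the monotonicity of $E_2(iy)$ give
$$6/\pi=y_*E_2(iy_*)+y_*^{-1}E_2(i/y_*)>\delta(y_*+1/y_*).$$
Hence $\delta\mathcal L<3/\pi$.

Let $\varepsilon=-1$. Put $y_0=\sqrt3/2$ and $f(t)=E_2(-\frac12+it)=1+H(s)$, where $s=e^{-2\pi t}\le\frac1{40}$. We have $f(y_0)=2\sqrt3/\pi$. Ramanujan's identity $f'=-\frac\pi6(f^2-E_4)$ gives $f'(y_0)=-2/\pi$. So $f+2tf'$ vanishes at $y_0$.

By (1), $|f'|\le56\pi s$ and $f''\ge64\pi^2s$. As $t>\frac12$, it follows that $(f+2tf')'=3f'+2tf''>0$. Thus $\sqrt t\,f(t)$ is minimal at $y_0$. Since $y\ge y_0$,
$$\delta\mathcal L>f(y_*)\sqrt{y_*y_0}\ge y_0f(y_0)=3/\pi.\qquad∎$$

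For $z\in\mathcal F$ define
$$\Lambda(z)=\inf_{|w_z|<s\le1/40}\frac{F(s)-\operatorname{Re}F(w_z)}{\log(s/|w_z|)}.$$
This depends on $\varepsilon$ but not on $\lambda$. Taking $s=4|w_z|$ and using $|w_z|<0.0044$ gives $\Lambda(z)<0.4$.

**Lemma 3.** *A point $z\in\mathcal F$ is above, on, or below $\Gamma_\delta$ according as $\lambda>\Lambda(z)$, $\lambda=\Lambda(z)$, or $\lambda<\Lambda(z)$. The function $\Lambda$ is positive and continuous.*

*Proof.* We may assume $\lambda\le\frac12$. The inequality $\lambda>\Lambda(z)$ says that $V(w_z)>V(s)$ for some $s\in(|w_z|,\frac1{40}]$. On the positive axis, $V$ decreases up to $r$ and then increases. Also $V(w_z)\le V(|w_z|)$. So the inequality is equivalent to the right side of (6).

If $z\in\Gamma_\delta$, then taking $s=r$ (or $s\downarrow r$ when $w_z=r$) gives $\Lambda(z)\le\lambda$, and hence equality. If $z$ is below the curve, it stays below when $\lambda$ is perturbed, so $\lambda<\Lambda(z)$.

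Every $z$ is below the curve for small $\lambda$, so $\Lambda>0$. The sets $\{\Lambda<\lambda\}$ and $\{\Lambda>\lambda\}$ are open, so $\Lambda$ is continuous. ∎

If $w_z>0$, Lemma 3 gives $\Lambda(z)=H(w_z)$. Otherwise the infimum is attained at $s=r(\Lambda(z))<0.4/22$, which corresponds to a height greater than $0.6$. Since $E_2(i)=3/\pi$ and $E_2(\rho)=2\sqrt3/\pi$, we obtain
$$\begin{aligned}\varepsilon=1:&\quad\Lambda(i)=1-3/\pi,&\Lambda(\rho)&=1-\delta_+,\\ \varepsilon=-1:&\quad\Lambda(\rho)=2\sqrt3/\pi-1,&\Lambda(i)&=\delta_--1.\end{aligned}\tag{8}$$
The two infima on the right are attained at $s\approx0.015122$ and $s\approx0.006795$, which gives the stated values of $\delta_\pm$.

**Lemma 4.** *The function $\Lambda$ is strictly monotone along $\mathcal A$.*

*Proof.* By Lemma 3, it suffices to show that $\Gamma_\delta$ meets $\mathcal A$ at most once for each $\lambda\le\frac12$.

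If $\varepsilon=1$, both $|w|$ and $|\arg w|$ increase along $\mathcal A$ from $i$ to $\rho$. By (G1) and (G2), $V$ is strictly decreasing on the part of $\mathcal A$ where $|w|\le r$. This proves the claim.

Let $\varepsilon=-1$. Parametrize the mirror image of $\mathcal A$ by $z=ie^{-it}=\xi+iy$ with $0\le t\le\pi/6$, and put $a(t)=\operatorname{Re}(zE_2(z))$. Along the arc,
$$dV/dy=2\pi(\delta-a/\xi),$$
and $a/\xi=2\sqrt3/\pi$ at $t=\pi/6$. We show below that $a/\xi$ is strictly decreasing in $t$, so that $V$ is a strictly concave function of $y$.

Granting this, if $\delta\le2\sqrt3/\pi$, then $V$ is strictly decreasing in $y$. If $\delta>2\sqrt3/\pi$, then $V(\rho)>V^*$ by (8). In either case $V$ takes the value $V^*$ at most once.

The numerator $a'\sin t-a\cos t$ of $(a/\xi)'$ vanishes at $0$ and has derivative $(a''+a)\sin t$. So it suffices to prove $a''+a<0$ for $t>0$. Termwise differentiation gives
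$$a''+a=-48\pi\sum_{h\ge1}h\sigma(h)|q|^hB_h,\qquad B_h=2\pi h\sin(2\pi h\xi-3t)-3\sin(2\pi h\xi-2t).$$
The angle $\alpha=2\pi\xi-3t$ lies in $[\pi\xi,\pi/2]$. Hence $\sin\alpha\ge2\xi$ and $\sin(\alpha+t)\le\sin\alpha+\xi$, so
$$B_1\ge(4\pi-9)\xi>3.5\,\xi.$$
For $h\ge2$ we have $|B_h|\le(2\pi h+3)\min(1,2\pi h\xi)$. If $\xi\le\frac14$, then $|q|<0.0023$, and $\sum_{h\ge2}h\sigma(h)|q|^{h-1}|B_h|<2.8\,\xi$. If $\xi\ge\frac14$, then $|q|<0.0044$, and the same sum is less than $0.42<1.7\,\xi$. So $a''+a<0$. ∎

## 5. Asymptotics on the two sides of the curve

Consider a sequence with $n\to\infty$ and $\lambda_n=D/n\to\lambda\in(0,\infty)$, with $\varepsilon$ and $k'$ fixed. The symbols $V,V^*,r,\delta$ refer to $\lambda$, and $V_n,r_n$ refer to $\lambda_n$. The letter $\eta$ denotes a small positive constant.

**Proposition 5.** *Let $z_0\in\mathcal F$ be above $\Gamma_\delta$. Uniformly in a neighbourhood of $z_0$ in the upper half-plane,*
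$$q^{-m}g_{k,m}(z)=\sum_{\operatorname{Im}\gamma z_0=\operatorname{Im}z_0}T_\gamma(z)+O(e^{-\eta n}).$$
*For large $n$, each of these terms satisfies $|T_\gamma(z)|\le1$ at the points of the neighbourhood that lie in $\mathcal F$.*

*Proof.* By (6), we can choose $s\in(|w_{z_0}|,r)$ with $V(s)<V(z_0)$ and $s\ne|w_{\gamma z_0}|$ for all $\gamma$. By (G1), the last term of (3) is $O(e^{n(V_n(s)-V_n(z))})=O(e^{-\eta n})$ near $z_0$. Moreover,
$$|T_\gamma(z)|=|cz+d|^{-k'}e^{n(V_n(\gamma z)-V_n(z))}.$$
By Lemma 2, the finitely many terms of (3) with $\operatorname{Im}\gamma z_0<\operatorname{Im}z_0$ are $O(e^{-\eta n})$ near $z_0$. The last assertion follows from Lemma 2 applied with $\lambda_n$, since $|cz+d|\ge1$ on $\mathcal F$. ∎

Let $\Omega\subset\mathbb C$ be the open set of values $j(z)$ with $z\in\mathcal F$ below $\Gamma_\delta$. It is empty unless $\lambda<0.4$. Put $j_*=j(\tau_\delta)$.

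**Proposition 6.** *Suppose $\Omega\neq\emptyset$. Then $j_*\notin\Omega$. After passing to a subsequence, there are constants $N_n$ with $\frac1n\log|N_n|\to V^*$ such that*
$$\frac{P(x)}{N_n}\longrightarrow\frac\alpha{x-j_*}+\frac\beta{(x-j_*)^2}$$
*locally uniformly on $\Omega$, where $(\alpha,\beta)\ne(0,0)$. If $\delta\notin\{3/\pi,2\sqrt3/\pi\}$, then $\beta=0$.*

*Proof.* **Step 1: localization.** Let $x_0=j(z_0)\in\Omega$ with $z_0\in\mathcal F$. If some $w_{\gamma z_0}$ lies in $|w|\le r$, then so does $w_{z_0}$, and Lemma 2 gives $V(\gamma z_0)\le V(z_0)<V^*$. In particular $x_0\ne j_*$.

Remove from the disc $|w|\le r_n$ small fixed discs around these finitely many points, on which $V<V^*-2\eta$. For $x$ near $x_0$ and $n$ large, $K_x$ is holomorphic and uniformly bounded on what remains. Compute (2) by integrating over the boundary of this region. By (G1),
$$\varepsilon^DP(x)=\frac1{2\pi i}\int_{C_n}w^{-D}e^{nF}K_x\frac{dw}w+O(e^{n(V^*-\eta)}),\tag{9}$$
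where $C_n=\{r_ne^{it}:|t|\le t_0\}$ and $t_0>0$ is small and fixed. Changing $t_0$ changes the integrals below only by $O(e^{n(V^*-\eta)})$.

**Step 2: moments.** Choose a local coordinate $\zeta$ at $w=r$ with $j-j_*=\zeta^\nu$. Here $\nu=2$ if $\tau_\delta=i$, $\nu=3$ if $\tau_\delta=\rho$, and $\nu=1$ otherwise. The first two cases are $\delta=3/\pi$ and $\delta=2\sqrt3/\pi$. Since $E_{14-k'}$ divides $E_4^2E_6$,
$$\frac{E_{14-k'}}{\Delta}\frac{dw}{2\pi iw}=\zeta^ab(\zeta)\,d\zeta,\qquad b(0)\ne0,\quad0\le a<\nu.$$
Put
$$\Phi_n=F-\lambda_n\log w+\tfrac1n\log b=\sum_pc_p\zeta^p.$$
These functions converge uniformly near $\zeta=0$. We have $c_1\to0$, and $c_2$ has a nonzero limit because $H'(r)>0$. Define
$$Z_n=\int_{C_n}e^{n\Phi_n}d\zeta,\qquad M_p=Z_n^{-1}\int_{C_n}\zeta^pe^{n\Phi_n}d\zeta,\qquad\kappa=|c_1|+n^{-1/2}.$$

The arc $C_n$ passes through the nondegenerate saddle point $r_n$ of $F-\lambda_n\log w$, at which $\zeta=O(\kappa)$. Along it, $V_n(r_n)-V_n(r_ne^{it})\asymp t^2$. Laplace's method gives
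$$|Z_n|\asymp n^{-1/2}e^{nV_n(r_n)},\qquad\int_{C_n}|\zeta|^p|e^{n\Phi_n}||d\zeta|\ll_p\kappa^p|Z_n|.$$
Expanding $1/(j-x)$ in (9), we obtain, locally uniformly on $\Omega$,
$$-\varepsilon^D\frac{P(x)}{Z_n}=\frac{M_a}{x-j_*}+\frac{M_{a+\nu}}{(x-j_*)^2}+O(\kappa^{a+2\nu}).$$
If $a=0$, then $M_0=1$ and $M_\nu\to0$, and we are done with $\beta=0$. If $a\ge1$, then $\nu\ge2$, and it suffices to prove
$$\max(|M_a|,|M_{a+\nu}|)\gg\kappa^{a+\nu+1}.\tag{10}$$
Indeed, we can then take $N_n$ to be $Z_n$ times this maximum.

**Step 3: proof of (10).** Suppose both moments are $o(\kappa^{a+\nu+1})$ along a subsequence. Integrate $(\zeta^pe^{n\Phi_n})'$ over $C_n$. The boundary terms are exponentially small relative to $Z_n$, so
$$M_{p+1}=uM_p+pvM_{p-1}+cM_{p+2}+O(\kappa^{p+3}),\tag{11}$$
where
$$u=-\frac{c_1}{2c_2},\qquad v=-\frac1{2nc_2},\qquad c=-\frac{3c_3}{2c_2}.$$
Note that $\kappa\asymp|u|+|v|^{1/2}$ and $M_p=O(\kappa^p)$.

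*Case $a=2$, $\nu=3$.* By (11), $M_1=u+O(\kappa^2)$ and $M_2=u^2+v+O(\kappa^3)$. Hence $v=-u^2+O(\kappa^3)$ and $|u|\asymp\kappa$. Then (11) gives in turn
$$M_3=-2u^3+O(\kappa^4),\qquad M_4=-2u^4+O(\kappa^5),\qquad M_5=6u^5+O(\kappa^6).$$
This contradicts $M_5=o(\kappa^6)$.

*Case $a=1$.* Taking $p=0$ in (11) gives $u=-cM_2+O(\kappa^3)=O(\kappa^2)$, so $|v|\asymp\kappa^2$. Taking $p=1,3,2$ in turn gives
$$M_2=v+O(\kappa^3),\qquad M_4=3v^2+O(\kappa^5),\qquad M_3=2cv^2+O(\kappa^5).$$
If $\nu=3$, the formula for $M_4$ is a contradiction. If $\nu=2$, the formula for $M_3$ is a contradiction, provided $\lim c_3\ne0$.

To check this, note that when $\nu=2$ the map $\zeta\mapsto-\zeta$ is $\tau\mapsto-1/\tau$. Up to a constant, $\lim\Phi_n$ is $\Phi=6i\tau-\log\Delta(\tau)$. For $\tau=ie^{-it}$,
$$\Phi(\tau)-\Phi(-1/\tau)=12i(\sin t-t).$$
This vanishes to order exactly three, so $\lim c_3\ne0$. ∎

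## 6. Proofs of Theorems A, B, C and the Corollary

**Proof of Theorem A.** It suffices to show that every subsequence has a further subsequence along which the conclusions hold. So we may use Section 5. By Theorem D(a), the roots of $P$ stay in a fixed compact set.

*Location.* A point of $\mathcal F\setminus\mathcal C_\delta$ is either below $\Gamma_\delta$, or above $\Gamma_\delta$ and off $\mathcal A$. Near a point of the second kind, Proposition 5 gives $g_{k,m}=q^m(1+o(1))$, so there are no zeros. Below $\Gamma_\delta$, apply Hurwitz's theorem to Proposition 6. The limit function has no zero if $\beta=0$, and at most one zero, which is simple, otherwise. This proves the last assertion of the theorem.

*Distribution.* For $z\in\mathcal F$, put $U(j(z))=V(z)$ if $z$ is above $\Gamma_\delta$, and $U(j(z))=V^*$ otherwise. Then $U$ is continuous on $\mathbb C$ and harmonic off $j(\mathcal C_\delta)$. The two propositions give $\frac1n\log|P|\to U$ almost everywhere.

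Suppose the normalized root measures converge weakly to $\mu$ along a subsequence. Then $\frac1n\log|P(x)|\to\lambda\int\log|x-t|\,d\mu(t)$ in $L^1_{\rm loc}$. Hence
$$\mu=\frac{\nabla^2U}{2\pi\lambda}$$
as distributions. This measure has no atoms, because $U$ is locally bounded. Away from finitely many points, $\nabla^2U$ is the jump of the normal derivative times arc length, and we may compute it in the coordinate $z$.

Across $\Gamma_\delta$ the jump is $|\nabla V|=2\pi|E_2-\delta|$. Near $\mathcal A_\delta$, the function $U\circ j$ equals $V(z)$ outside the unit circle and $V(-1/z)$ inside. For $z=Re^{i\theta}$,
$$V(z)-V(-1/z)=\varepsilon\big(12\log R-2\pi\delta(R-R^{-1})\sin\theta\big),$$
so the jump is $\varepsilon(12-4\pi\delta\sin\theta)$. Dividing by $2\pi\lambda=2\pi\varepsilon(1-\delta)$ shows that $\mu$ is the image of $\mu_\delta$ under $j$.

*Zeros exactly on the arc.* We use the sign-change argument of [RS]. Put $\Theta(\theta)=k\theta/2+2\pi m\cos\theta$. At $z=e^{i\theta}$, the function
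$$G(\theta)=e^{i\Theta}q^{-m}g_{k,m}=e^{ik\theta/2+2\pi m\sin\theta}g_{k,m}(e^{i\theta})$$
is real, because $g_{k,m}$ has real coefficients and weight $k$. In Proposition 5, the terms with $(c,d)=(0,1)$ and $(1,0)$ are $1$ and $e^{-2i\Theta}$. There is a further term only when $z_0=\rho$, and it has modulus at most $1$. So on each compact subarc $[\theta_1,\theta_2]$ of $\mathcal A_\delta$,
$$|G-2\cos\Theta|\le1+o(1).\tag{12}$$
Thus $G$ changes sign between points where $\Theta$ takes consecutive values in $\pi\mathbb Z$. The subarc therefore contains at least
$$\frac{\Theta(\theta_2)-\Theta(\theta_1)}\pi-2=D\big(\mu_\delta([\theta_1,\theta_2])+o(1)\big)$$
zeros. Hence the lower limit of the proportion of zeros on $\mathcal A$ is at least $\mu_\delta(\mathcal A)$. The matching upper bound follows from weak convergence, since $\mathcal A$ is closed. ∎

**Proof of Theorem B.** By Lemmas 3 and 4 and (8), the set $\mathcal A_\delta$ is as follows:

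- In the first and last rows it is all of $\mathcal A$, with one endpoint removed if $\delta=\delta_\pm$.
- In the second row it is the arc $\pi/2\le\theta<\theta_\delta$.
- In the third row it is empty.
- In the fourth row it is the arc $\theta_\delta<\theta\le2\pi/3$.

Integrating the density gives the table. In the second and fourth rows, both $\mathcal A_\delta$ and $\Gamma_\delta\cap\mathcal F$ have positive mass.

For the last two assertions it suffices to consider sequences with $|k|\to\infty$. The case $D\ge n$ is covered by [DJ], so we may assume $m/\ell\to\delta\in[0,2]$.

If $\delta\notin[\delta_+,\delta_-]$, then (12) holds on all of $\mathcal A$. The function $\Theta/\pi$ runs from $k/4$ to $k/3-m$, and so passes through
$$\lfloor k/3\rfloor-m-\lceil k/4\rceil+1=D+1$$
consecutive integers. This gives $D$ zeros in the interior of $\mathcal A$, which are all the zeros.

If $3/\pi<\delta<2\sqrt3/\pi$ and $\delta\ne1$, then $\mathcal C_\delta$ is disjoint from $\mathcal A$, and Theorem A applies. If $\delta=1$, Theorem D(b) shows that eventually all roots have modulus greater than $1728$. ∎

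*Remark.* At $\delta=0.95$ the table gives a proportion of about $0.003$. The linear simplification of the lower bound in [CJ, Theorem A] gives $0.014$ there, so it needs a small correction near that end of its range.

**Proof of Theorem C.** We may fix $\varepsilon$ and $k'$. Here $r_n\sim\lambda_n/24\to0$. Put $w=r_nu$, $Y=\varepsilon r_nx$ and $f_n(u)=F(r_nu)/\lambda_n$. By (2), the monic polynomial $Q(Y)=(\varepsilon r_n)^DP(x)$ is
$$Q(Y)=\frac1{2\pi i}\oint e^{Df_n(u)}u^{-D}\frac{E_{14-k'}}{E_4^3-x\Delta}\frac{du}u,$$
where the integral is over a small circle. Locally uniformly in $(u,Y)\in\mathbb C^2$,
$$f_n(u)\to u,\qquad E_{14-k'}\to1,\qquad E_4^3-x\Delta\to1-Yu.$$
The phase $f_n(u)-\log u$ has its saddle point exactly at $u=1$. In the closed unit disc, $\operatorname{Re}u-\log|u|$ is greater than $1$ inside $\mathcal S$ and less than $1$ outside it.

Suppose $1/Y_0$ is inside $\mathcal S$, and $Y$ is near $Y_0$. Move the contour to $|u|=1$. We cross one pole, at $1/Y+o(1)$, whose contribution has modulus
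$$\exp\big(D(\log|Y|+\operatorname{Re}(1/Y)+o(1))\big).$$
This dominates the remaining integral, which is at most $e^{D(1+o(1))}$.

Suppose instead that $1/Y_0$ is outside $\mathcal S$, allowing $Y_0=0$. Integrate over the boundary of the unit disc, with a small disc around $1/Y_0$ removed if necessary. Only a neighbourhood of $u=1$ contributes to leading order. Laplace's method gives, uniformly near $Y_0$,
$$Q(Y)\sim\frac{e^{Df_n(1)}}{\sqrt{2\pi D}\,(1-Y)}.$$

In both cases $Q$ eventually has no root near $Y_0$. Moreover, $\frac1D\log|Q|$ tends to $\log|Y|+\operatorname{Re}(1/Y)$ in the first case and to $1$ in the second. The roots of $Q$ are bounded, by D(a). The potential argument used for Theorem A now gives the limiting measure $\frac1{2\pi}|1-1/u||du|$ on $\mathcal S$, in the coordinate $u=1/Y$. This measure has full support on $\mathcal S$, so Hausdorff convergence follows.

Finally, $|j(z)|\to\infty$ uniformly over the zeros, by D(b). Hence $1/Y=(1+o(1))\,24\ell q/D$ at the zeros. ∎

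**Proof of the Corollary.** Theorem B gives a positive proportion of zeros off $\mathcal A$ when $\delta_+<\delta<5/8$. This disproves Conjecture 1 of [Z].

Now let $\delta\in(\delta_+,\delta_-)\setminus\{1\}$. By (8), the point of $\Gamma_\delta$ with $w<0$ lies in $\mathcal F\setminus\mathcal A$. By Theorem A it is a limit of zeros. We show that it does not lie on $\mathcal S_\delta$.

Put $V^0=24\operatorname{Re}w-\lambda\log|w|$. On the positive axis, $V^0$ is minimal at $r_0=\lambda/24$. The curve $\mathcal S_\delta$ is given by $V^0=V^0(r_0)$ and $|w|\le r_0$. It meets the negative axis only at $w_0=-(0.278\ldots)r_0$.

For real $|w|\le\frac1{40}$ we have $V-V^0=\varepsilon\psi$, where $35w^2\le\psi(w)\le37w^2$. Since $r\ge\lambda/26$, the value $\psi(w_0)$ is smaller than both $\psi(r)$ and $\psi(r_0)$. Therefore
$$\begin{aligned}\varepsilon=1:&\quad V(w_0)=V^0(r_0)+\psi(w_0)<V^0(r)+\psi(r)=V^*,\\ \varepsilon=-1:&\quad V(w_0)=V^0(r_0)-\psi(w_0)>V(r_0)\ge V^*.\end{aligned}$$
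In both cases $w_0$ does not lie on $\Gamma_\delta$. ∎

A variant of $\mathcal S_\delta$, with $1/j$ in place of $q$, also appears in [CJ]. For $\delta\neq1$ near $1$ that curve misses the limit point $\tau_\delta$, because there $(1-\delta)j/24=1+747q+\cdots$ is positive and different from $1$.

## 7. Proof of Theorem E(ii)

Fix $k'$ and one of the eleven points $z_0$ of part (i). This fixes $\varepsilon$, and $w_0=w_{z_0}$ lies in $[-1/4000,0)$. Call $(n,D)$ a *solution* if $P(j(z_0))=0$. We show that the solutions lie extremely close to a transcendental curve. We then count them by a form of the determinant method of Bombieri and Pila [BP].

**Step 1: the curve.** By D(a), every solution has $D/n<87/4000$. In particular there are finitely many solutions for each $n$. Let $\lambda$ be a limit point of $D/n$ along solutions with $n\to\infty$. By D(b), $\lambda\ne0$. Since $\lambda<0.022$, the corresponding $\delta$ is not $3/\pi$ or $2\sqrt3/\pi$. So $z_0\in\Gamma_\delta$ by Theorem A. By Lemma 3,
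$$\lambda_n=D/n\longrightarrow\lambda_0:=\Lambda(z_0),\qquad|w_0|<r(\lambda_0)<10^{-3}.$$

With $L$ as in the proof of D(a), every large solution satisfies
$$w_0^{-D}e^{nF(w_0)}L(w_0)=-I_{r(\lambda_n)}(j(z_0)).$$
The amplitude $L(w)/(1-w/w_0)$ is holomorphic near the contour and positive at the saddle point. Fix an integer $N\ge1$. The full Laplace expansion is
$$I_{r(\lambda_n)}(j(z_0))=n^{-1/2}e^{nV^*_{\lambda_n}}\Big(\sum_{h<N}a_h(\lambda_n)n^{-h}+O(n^{-N})\Big),$$
where the $a_h$ are real-analytic near $\lambda_0$ and $a_0(\lambda_0)\ne0$.

Put $\phi(\lambda)=V_\lambda(z_0)-V_\lambda^*$. Then $\phi(\lambda_0)=0$ and $\phi'(\lambda_0)=\log(r(\lambda_0)/|w_0|)>0$. Taking logarithms of absolute values gives
$$\phi(\lambda_n)+\frac{\log n}{2n}=\sum_{h<N}\tilde a_h(\lambda_n)n^{-h-1}+O(n^{-N-1}),$$
with real-analytic $\tilde a_h$. Apply the analytic implicit function theorem, treating $1/n$ and $(\log n)/n$ as independent variables. We obtain
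$$D=\lambda_0n-b\log n+c+n\,R\Big(\frac1n,\frac{\log n}n\Big)+O(n^{-N}).\tag{13}$$
Here $b=1/(2\phi'(\lambda_0))>0$, $c$ is a constant, and $R$ is analytic and vanishes to second order at the origin. In particular, each large $n$ belongs to at most one solution.

**Step 2: counting.** Fix $p\ge1$ and take $N=(p+1)(p+2)/2$. Let $X$ be large, and let $(n_i,D_i)$ be solutions with $X\le n_1<\dots<n_N\le2X$. Put $t_i=n_i/X$ and
$$y_i=-\big(D_i-\lambda_0n_i+b\log X-c\big)/b.$$
By (13), $y_i=\log t_i+\omega(t_i)$ for a real function $\omega$ whose norm in $C^N[1,2]$ tends to $0$ as $X\to\infty$, uniformly in the chosen solutions. Indeed, the term involving $R$ has norm $O(X^{-1}\log^2X)$. The errors $O(X^{-N})$ are interpolated by a Lagrange polynomial of norm $O(X^{-1})$, because the $t_i$ are at least $1/X$ apart.

Consider the integer
$$\mathcal D=\det\big(n_i^\alpha D_i^\beta\big),$$
whose $N$ columns are indexed by the pairs $\alpha,\beta\ge0$ with $\alpha+\beta\le p$. Column operations, followed by Newton's divided differences, give
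$$|\mathcal D|=b^{\sum\beta}X^{\sum\alpha}\,\big|\det(t_i^\alpha y_i^\beta)\big|=b^{\sum\beta}X^{\sum\alpha}\,|\mathcal W|\prod_{i<i'}(t_{i'}-t_i).$$
Here $\mathcal W$ is the determinant whose $i$-th row consists of the divided differences at $t_1,\dots,t_i$ of the functions $t^\alpha(\log t+\omega(t))^\beta$.

When $\omega=0$, the determinant $\mathcal W$ is continuous and nowhere zero on $[1,2]^N$, including where nodes coincide. This is because a nontrivial real combination of the $N$ functions $s^\beta e^{\alpha s}$ has at most $N-1$ real zeros, counted with multiplicity, by Rolle's theorem. By compactness, $|\mathcal W|\asymp_p1$ also holds for our small $\omega$.

Hence $\mathcal D$ is a nonzero integer, and
$$1\le|\mathcal D|\ll_pX^{pN}(t_N-t_1)^{N(N-1)/2}.$$
Since $N-1=p(p+3)/2$, this gives $t_N-t_1\gg_pX^{-4/(p+3)}$. So there are $O_p(X^{4/(p+3)})$ solutions with $X\le n\le2X$. Take $p$ large, and sum over dyadic intervals and over the finitely many choices of $k'$ and $z_0$. ∎
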